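# The discrete degree of symmetry of compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Kähler manifold of dimension $n$, and let $X\to Y\to \operatorname{Alb}(X)$ be the Stein factorization of its Albanese map. We show that if $(\mathbb Z/m)^r$ acts effectively by homeomorphisms on $X$ for arbitrarily large $m$, then $r\le n+\dim Y-2\kappa(Y)$. The bound is sharp for all values of the invariants, and it holds for every closed manifold homotopy equivalent to $X$. We deduce that $r=2n$ occurs only for complex tori. This answers a question of Mundet i Riera for all compact Kähler manifolds. We also deduce that if $X$ is of general type and maximal Albanese dimension, then its finite groups of homeomorphisms have bounded order.

## Introduction

A compact torus acting effectively on a closed connected $N$-manifold has dimension at most $N$, and equality forces the manifold to be a torus. In this paper we use cohomology jump loci to study the corresponding problem for finite groups.

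Following [M1], the *discrete degree of symmetry* $\operatorname{disc\text{-}sym}(M)$ of a closed manifold $M$ is the largest $r$ such that $(\mathbb Z/m)^r$ acts effectively and continuously on $M$ for arbitrarily large $m$. These actions need not be related to one another, and need not come from a torus action. Mundet i Riera posed the following

**Question** ([M1], see also [M2]). *Let $M$ be a closed connected $N$-manifold. Is $\operatorname{disc\text{-}sym}(M)\le N$? If equality holds, is $M$ homeomorphic to a torus?*

The general bound proved in [M1] is $3N/2$. If $M$ admits a map of nonzero degree to a torus, the first part is proved in [M1], and so is the second when $\pi_1(M)$ is also virtually solvable. Daura Serrano [Da] studies the case of maps to nilmanifolds. For Kähler manifolds, [M1] settles the analogous question for *holomorphic* actions.

We treat arbitrary continuous actions on compact Kähler manifolds. Let $X$ be such a manifold, of complex dimension $n$, and let $X\to Y\to \operatorname{Alb}(X)$ be the Stein factorization of its Albanese map. Although the actions are not assumed to respect the complex structure, they are controlled by the Kodaira dimension of $Y$.

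**Theorem 1.** *If $M$ is a closed topological manifold homotopy equivalent to $X$, then*
$$\operatorname{disc\text{-}sym}(M)\le n+\dim Y-2\kappa(Y).$$
*For all integers $0\le k\le \alpha\le n$, equality is attained by some $X$ with $\dim Y=\alpha$ and $\kappa(Y)=k$.*

For instance, if $b_1(X)=0$ the bound is half the real dimension. Theorem 1 leads to a positive answer to both parts of the Question for Kähler homotopy types, with no hypothesis on the fundamental group or the cohomology ring.

**Corollary 2.** *We have $\operatorname{disc\text{-}sym}(M)\le 2n$. Equality holds if and only if $X$ is biholomorphic to a complex torus, and in that case $M$ is homeomorphic to a torus.*

When $X$ has maximal Albanese dimension, Corollary 2 can also be obtained from [M1] and Catanese's characterization of complex tori by their integral cohomology ring (recalled in [DJL]). In this case Theorem 1 gives considerably more.

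**Corollary 3.** *If $X$ has maximal Albanese dimension, then $\operatorname{disc\text{-}sym}(M)\le 2(n-\kappa(X))$. If moreover $X$ is of general type, then the finite groups acting effectively on $M$ have bounded order.*

The closest earlier result is due to Han, Li, Liu and Shen [HLLS, Theorem 3.5]. They show that a compact connected Lie group acting smoothly and effectively on a projective manifold of maximal Albanese dimension is a torus of dimension at most $2(n-\kappa(X))$. Corollary 3 extends their bound to finite groups and to continuous actions.

The proof splits an action by means of the rotation homomorphism of [M1].

To bound its image, we take determinants on the homology of the maximal free abelian cover of $M$. This is similar in spirit to Hartley's condition for free periods of knots [Ha]. We combine it with the theorem of Chen and Hacon [CH] which recovers the Kodaira dimension of a variety of maximal Albanese dimension from its cohomological support loci.

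To bound its kernel, we produce a fixed set of dimension at least $2\dim Y$. For circle actions, the passage from the Lefschetz property to fixed points is classical (cf. [Bl], [O]). For finite groups of symplectomorphisms, lifting to line bundles and localization are used in [M3].

The arguments use Hodge theory in an essential way. We make no claim about the Question for manifolds which are not of Kähler homotopy type.

## Conventions and Notations

(0.1) $X$ is a compact connected Kähler manifold of dimension $n\ge1$, and $a:X\to A$ is its Albanese map, with Stein factorization $X\to Y\to A$. We put $\alpha=\dim Y$ and $k=\kappa(Y)$, the Kodaira dimension of a desingularization. Since $Y$ is finite over a subvariety of a torus, $k\ge 0$.

(0.2) $M$ is a closed topological manifold with a fixed homotopy equivalence to $X$. Thus $M$ is connected and oriented, of dimension $2n$. All actions are continuous. A quantity is *bounded* if it is bounded in terms of $M$ alone.

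(0.3) $\Lambda=H_1(M,\mathbb Z)/\text{torsion}=H_1(A,\mathbb Z)$, and $\tilde M\to M$ is the covering with group $\Lambda$. We put $R=\mathbb C[\Lambda]$, the coordinate ring of $\operatorname{Hom}(\Lambda,\mathbb C^*)$. A character $\chi$ of $\Lambda$ defines a rank one local system $\mathbb C_\chi$.

(0.4) Cohomology of topological spaces is sheaf cohomology. If a finite group $G$ acts on $U$, then $U^G$ is the fixed set, $G_y$ is the stabilizer of $y$, and $H^*_G(U)$ is the cohomology of the Borel construction.

(0.5) A group *of type* $(m,s)$ is a group isomorphic to $(\mathbb Z/m)^s$, where $m>1$ is a prime power. If $G$ is of type $(m,s)$, a subgroup of index $d<m$ contains $dG$, which is of type $(m/d,s)$. The $p$-adic valuation is denoted by $v_p$.

## 1. Preliminaries

### 1.1 Cohomology Jump Loci

Let
$$\Sigma=\{\chi\in\operatorname{Hom}(\Lambda,\mathbb C^*)\mid H^i(X,\mathbb C_\chi)\ne0\text{ for some } i\}.$$

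**Theorem 1.1.1.** *The set $\Sigma$ is Zariski closed. Each irreducible component $W$ of $\Sigma$ is a translate of a subtorus $\operatorname{Hom}(\Lambda/\Lambda_W,\mathbb C^*)$, where $\Lambda_W\subset\Lambda$ is a saturated sublattice.*

*Proof.* See [GL], [Ar], [S], [W]. $\square$

We define the saturated sublattice
$$\Lambda_0=\bigcap_W\Lambda_W .$$

**Lemma 1.1.2.** *The $R$-module $H_*(\tilde M,\mathbb C)$ is finitely generated, and its support is $\Sigma$.*

*Proof.* A finite cell decomposition of $X$ gives a bounded complex $C_\bullet$ of finitely generated free $R$-modules with homology $H_*(\tilde M,\mathbb C)$. By Nakayama's lemma, the localization of $C_\bullet$ at $\chi$ is exact if and only if its fiber at $\chi$ is exact. The homology of this fiber is $H_*(X,\mathbb C_\chi)\cong H^{2n-*}(X,\mathbb C_\chi)$. $\square$

### 1.2 Direct Images of Canonical Bundles

**Theorem 1.2.1.** *Let $f:V\to A$ be a holomorphic map from a compact Kähler manifold to a compact complex torus. There is a finite decomposition*
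$$f_*\omega_V\cong\bigoplus_j q_j^*\mathcal F_j\otimes L_j .$$
*Here $q_j:A\to A_j$ is a surjective homomorphism of complex tori with connected kernel, $L_j\in\operatorname{Pic}^0(A)$ has finite order, and $\mathcal F_j$ is a coherent sheaf with $H^0(A_j,\mathcal F_j\otimes P)\neq0$ for all $P\in \operatorname{Pic}^0(A_j)$.*

*Proof.* This is [PPS, Theorem A], which extends a theorem of Chen and Jiang [CJ]. The sheaves $\mathcal F_j$ are nonzero and M-regular with projective support, and this implies the nonvanishing (see [PP], [PPS]). $\square$

### 1.3 Actions of $p$-Groups

**Theorem 1.3.1.** *There is a constant $C$, depending only on $M$, with the following properties for every prime $p$.*

*(a) Every finite $p$-group acting on $M$ has a subgroup of index at most $C$ whose action has at most $C$ distinct stabilizers.*

*(b) If $(\mathbb Z/p)^s$ acts effectively on $M$, then $s\le C$.*

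*Proof.* See [CMPS] for (a) and [MS] for (b). $\square$

**Theorem 1.3.2 (Smith, Borel).** *Let a finite $p$-group $V$ act on a connected metrizable $\mathbb F_p$-cohomology manifold $Z$.*

*(a) Each component of $Z^V$ is an $\mathbb F_p$-cohomology manifold. It either equals $Z$ or has smaller dimension.*

*(b) Suppose that $V$ is elementary abelian and fixes $x$. Let $d(H)$ be the dimension of $Z^H$ at $x$. Then*
$$d(1)-d(V)=\sum_{[V:H]=p}\big(d(H)-d(V)\big).$$

*Proof.* See [Bo, Chapters V and XIII]. $\square$

The dimension of a fixed set will always mean its dimension as an $\mathbb F_p$-cohomology manifold. The next lemma is a standard consequence of the Borel–Smith conditions (cf. [tD, III.5]). We include a proof of the local form that we need.

**Lemma 1.3.3.** *Let $G$ be of type $(p^j,s)$, with $p^j>2$, and let it act effectively on $M$. If $M^G$ has a component of dimension $d$, then $2s\le 2n-d$.*

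*Proof.* Choose $x$ in this component, and let $d(H)$ be the dimension of $M^H$ at $x$. Let $V\cong(\mathbb Z/p)^s$ be the $p$-torsion subgroup of $G$, so that $d(V)\geq d$. Let $\mathcal H$ be the set of subgroups $H\subset V$ of index $p$ with $d(H)>d(V)$. Let $K$ be their intersection, with $K=V$ if $\mathcal H$ is empty.

Apply Theorem 1.3.2(b) to the action of $V$ on $M$, and then to its action on the component of $M^K$ through $x$. The two right hand sides agree, so $d(K)=2n$. Hence $K$ acts trivially, and so $K=1$. It follows that $|\mathcal H|\ge s$. By Theorem 1.3.2(b) again, it suffices to show that $d(H)-d(V)$ is even for each $H\in\mathcal H$.

Choose $v\in V\setminus H$. If $p$ is odd, let $\Gamma=\langle v\rangle$. If $p=2$, let $\Gamma\subset G$ be a cyclic group of order $4$ containing $v$. In both cases
$$H^*(\Gamma,\mathbb F_p)=\mathbb F_p[t,u]/(u^2),\qquad \deg t=2,\quad \deg u=1 .$$
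Put $Z=M^H$ and $Z'=M^V$. The local cohomology of $Z$ at $x$ is one dimensional and lies in degree $d(H)$. Therefore $H^*_\Gamma(Z,Z\setminus x;\mathbb F_p)$ is a free $H^*(\Gamma,\mathbb F_p)$-module on one generator of degree $d(H)$. The same holds for $Z'$, with a generator of degree $d(V)$.

The group $\Gamma$ acts freely on $Z\setminus Z'$, and all these spaces are finite dimensional. So the restriction map from the first module to the second is bijective in all large degrees. In a large degree $i$, multiplication by $u$ is nonzero on the first module exactly when $i\equiv d(H)\pmod 2$. On the second it is nonzero exactly when $i\equiv d(V)\pmod 2$. Thus $d(H)\equiv d(V)\pmod 2$. $\square$

## 2. Rotations and Kodaira dimension

We first bound the rank of $\Lambda_0$. For projective $X$, the inequality below follows from [CH, Theorem 2.3]. We use the strategy of that proof, restriction to a fiber followed by easy addition, with Theorem 1.2.1 supplying the Kähler case.

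**Proposition 2.1.** *We have $\operatorname{rank}\Lambda_0\le 2(\alpha-k)$. If $\operatorname{rank}\Lambda_0=2\alpha$, then $Y\to A$ is an isomorphism and $\Sigma$ is finite.*

*Proof.* Let $Y'$ be a Kähler desingularization of $Y$, and let $f:Y'\to A$ be the induced map. It is generically finite onto $Z=a(X)$. Decompose $f_*\omega_{Y'}$ as in Theorem 1.2.1. Put $\Lambda_j=H_1(\ker q_j,\mathbb Z)$, and let $B$ be the identity component of $\bigcap_j\ker q_j$.

**Claim 1.** $\Lambda_0\subset H_1(B,\mathbb Z)$.

Let $P\in L_j^{-1}\otimes q_j^*\operatorname{Pic}^0(A_j)$. Then $\omega_{Y'}\otimes f^*P$ has a nonzero section. Pull it back by the dominant meromorphic map $X\dashrightarrow Y'$. By Hartogs' theorem we obtain a nonzero section of $\Omega^\alpha_X\otimes a^*P$. By Hodge theory, the unitary character corresponding to $P$ lies in $\Sigma$.

Thus $\Sigma$ contains a translate of $\operatorname{Hom}(\Lambda/\Lambda_j,U(1))$. The Zariski closure of this set is a translate of $\operatorname{Hom}(\Lambda/\Lambda_j,\mathbb C^*)$, and it lies in some component $W$ of $\Sigma$. Hence $\Lambda_0\subset\Lambda_W\subset\Lambda_j$. Since $\bigcap_j\Lambda_j=H_1(B,\mathbb Z)$, the claim follows.

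Let $\pi:A\to A/B$ be the projection. Every $q_j$ factors through $\pi$. So the restriction of $f_*\omega_{Y'}$ to any coset of $B$ is a direct sum of line bundles of finite order. In particular the support $Z$ of this sheaf is invariant under $B$.

**Claim 2.** *For general $w\in\pi(Z)$, each component of $F=(\pi f)^{-1}(w)$ is bimeromorphic, over $B_w=\pi^{-1}(w)$, to an étale cover of $B_w$.*

Over the smooth locus of $\pi(Z)$ the variety $Z$ is smooth. There $f$ is finite and flat away from a subset of $Z$ of codimension at least two. For general $w$, the fiber $F$ is smooth, we have $\omega_F\cong\omega_{Y'}|_F$, and every component of $F$ dominates $B_w$. Moreover $f$ is finite and flat over an open set $B_w^\circ\subset B_w$ whose complement is analytic of codimension at least two.

On $B_w^\circ$, duality and base change give
$$(f_*\mathcal O_F)^\vee\cong f_*\omega_F\cong (f_*\omega_{Y'})|_{B^\circ_w}.$$
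The discriminant of $F\to B_w$ is therefore a nonzero section, over $B_w^\circ$, of a line bundle of finite order on $B_w$. It extends to $B_w$ by Hartogs' theorem, and so it has no zeros. Thus $F$ is étale over $B_w^\circ$. Since $\pi_1(B_w^\circ)=\pi_1(B_w)$, the claim follows.

The components of $F$ have Kodaira dimension $0$. The easy addition formula [U, Theorem 6.12], applied to the Stein factorization of $Y'\to\pi(Z)$, gives
$$k\le\dim\pi(Z)=\alpha-\dim B .$$
By Claim 1, $\operatorname{rank}\Lambda_0\le2\dim B\le2(\alpha-k)$.

Suppose that $\operatorname{rank}\Lambda_0=2\alpha$. Then $\dim B=\alpha=\dim Z$, so $Z$ is a coset of $B$. As $Z$ generates $A$, we get $B=A$. By Claim 2 and the normality of $Y$, the finite map $Y\to A$ is étale. It is an isomorphism by the universal property of $A$. Finally $\Lambda_0$ is saturated and of full rank. So $\Lambda_W=\Lambda$ for all $W$, and $\Sigma$ is finite. $\square$

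We now recall the rotation homomorphism of [M1], in a form adapted to $\tilde M$. Let $G$ be a finite group acting effectively on $M$ and trivially on $\Lambda$. The lifts to $\tilde M$ of the elements of $G$ form a central extension
$$0\to\Lambda\to\tilde G\to G\to1 .$$
The transfer $\tilde g\mapsto\tilde g^{|G|}$ is a homomorphism $\tilde G\to\Lambda$. Dividing by $|G|$, we obtain a homomorphism $\tilde\rho:\tilde G\to\Lambda\otimes\mathbb Q$ which extends the inclusion of $\Lambda$. It induces
$$\rho:G\to\Lambda\otimes\mathbb Q/\mathbb Z .$$
If $g^m=1$ and $\tilde g^m=\lambda\in\Lambda$, then $\rho(g)$ is the class of $\lambda/m$. In particular $\rho$ is compatible with restriction to subgroups.

**Lemma 2.2** (cf. [M1]). *If $\rho=0$, then every class $x\in H^1(M,\mathbb Z)$ is represented by a $G$-invariant map $M\to\mathbb R/\mathbb Z$.*

*Proof.* In this case $\tilde\rho$ is a retraction of $\tilde G$ onto $\Lambda$. Its kernel gives an action of $G$ on $\tilde M$ which commutes with $\Lambda$. A map representing $x$ lifts to a function $h:\tilde M\to\mathbb R$ with $h(\lambda y)=h(y)+x(\lambda)$. The average of $h$ over $G$ satisfies the same identity, and it descends to the required map. $\square$

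The jump loci restrict the possible rotations.

**Proposition 2.3.** *There is an integer $b\ge1$, depending only on $M$, such that $b\rho(g)\in\Lambda_0\otimes\mathbb Q/\mathbb Z$ for all $G$ as above and all $g\in G$. Consequently $G$ has a subgroup of bounded index which $\rho$ maps into $\Lambda_0\otimes\mathbb Q/\mathbb Z$.*

*Proof.* Let $W$ be an irreducible component of $\Sigma$, with function field $\mathbb C(W)$. By Lemma 1.1.2, the vector space
$$H_W=H_*(\tilde M,\mathbb C)\otimes_R\mathbb C(W)$$
has finite dimension $b_W\ge1$.

Let $g$ have order $m$, choose a lift $\tilde g$, and put $\lambda=\tilde g^m\in\Lambda$. Since $\tilde g$ commutes with $\Lambda$, it acts $\mathbb C(W)$-linearly on $H_W$. Its $m$-th power is multiplication by the function $z^\lambda:\chi\mapsto\chi(\lambda)$. If $\delta\in\mathbb C(W)$ is the determinant of $\tilde g$, then
$$\delta^m=(z^{\lambda}|_W)^{b_W}.$$

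By Theorem 1.1.1, the coordinate ring of $W$ is isomorphic to the Laurent polynomial ring $\mathbb C[\Lambda/\Lambda_W]$. Under this isomorphism $z^\lambda|_W$ is a nonzero constant times the monomial given by the class $\bar\lambda$ of $\lambda$. The ring is integrally closed, so $\delta$ is a unit of it. Hence $\delta$ is a constant times a monomial $z^\mu$, and $b_W\bar\lambda=m\mu$. In other words, the image of $b_W\lambda/m$ in $(\Lambda/\Lambda_W)\otimes\mathbb Q$ is integral.

The map $\Lambda/\Lambda_0\to\bigoplus_W\Lambda/\Lambda_W$ is injective. Let $c$ be the index of its image in the saturation of that image, and put $b=c\prod_Wb_W$. Then the image of $b\lambda/m$ in $(\Lambda/\Lambda_0)\otimes\mathbb Q$ is integral. This is the first assertion.

It follows that the image of $G$ in $(\Lambda/\Lambda_0)\otimes\mathbb Q/\mathbb Z$ has order at most $b^{\operatorname{rank}\Lambda}$, which gives the second. $\square$

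## 3. Actions without rotation

**Theorem 3.1.** *There is an integer $m_0$, depending only on $M$, with the following property. Let $G$ be of type $(m,s)$ with $m\ge m_0$. Suppose that $G$ acts effectively on $M$, trivially on $H^*(M,\mathbb Z)$, and with $\rho=0$. Then $s\le n-\alpha$.*

*Proof.* The three hypotheses on the action pass to subgroups of $G$. We will find a subgroup to which Lemma 1.3.3 applies with $d\ge2\alpha$.

**Step 1.** *There are classes $x_1,\dots,x_{2\alpha}\in H^1(M,\mathbb Z)$ and $w\in H^2(M,\mathbb Z)$ such that*
$$\int_M w^n\ne0,\qquad \int_M x_1\cdots x_{2\alpha}\,w^{n-\alpha}\ne0,$$
*and such that the form $Q(x,y)=\int_Mxy\,w^{n-1}$ on $H^1(M,\mathbb Z)$ has nonzero determinant.*

Let $\omega$ and $\theta$ be Kähler classes on $X$ and $A$. Since $a$ has generic rank $\alpha$, we have $\int_X(a^*\theta)^\alpha\omega^{n-\alpha}>0$. The class $(a^*\theta)^\alpha$ is a real linear combination of products of $2\alpha$ integral classes of degree one. So one such product $x_1\cdots x_{2\alpha}$ pairs nontrivially with $\omega^{n-\alpha}$.

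With this choice, all three conditions hold for $\omega$ in place of $w$, the last one by the hard Lefschetz theorem. They are open conditions on $H^2(M,\mathbb R)$ and are invariant under scaling. Hence they hold for an integral class. (Empty products and empty determinants equal $1$.)

We fix these classes once and for all.

**Step 2.** *There is a nonzero integer $c$, depending only on $M$ and $w$, such that $cw$ extends to $H^2_\Gamma(M,\mathbb Z)$ for every subgroup $\Gamma\subset G$.*

This is Blanchard's argument [Bl], with attention to denominators. Consider the multiplicative spectral sequence
$$E_2^{i,j}=H^i(\Gamma,H^j(M,\mathbb Z))\Rightarrow H_\Gamma^{i+j}(M,\mathbb Z).$$
By Lemma 2.2, $d_2x=0$ for all $x\in H^1(M,\mathbb Z)$. Let $(y_i)$ be a basis of this free group, and write
$$d_2w=\sum_i e_i\otimes y_i,\qquad e_i\in H^2(\Gamma,\mathbb Z).$$
For each $x\in H^1(M,\mathbb Z)$ we have $xw^n=0$. Applying $d_2$ gives
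$$n\sum_iQ(x,y_i)\,e_i=0\quad\text{in } E_2^{2,2n}=H^2(\Gamma,\mathbb Z).$$
Thus $n\det Q$ kills every $e_i$, and $w_1=(n\det Q)\,w$ satisfies $d_2w_1=0$.

Since $E_2^{1,1}=\operatorname{Hom}(\Gamma,H^1(M,\mathbb Z))=0$, the class $e=d_3w_1$ lies in $E_3^{3,0}=H^3(\Gamma,\mathbb Z)$. No differential ends in the top row, so $E_3^{3,2n}$ is a subgroup of $E_2^{3,2n}=H^3(\Gamma,\mathbb Z)$. Applying $d_3$ to $w_1^{n+1}=0$ gives
$$(n+1)\Big(\int_Mw_1^n\Big)e=0 .$$
Therefore $(n+1)(\int_Mw_1^n)\,w_1$ is a permanent cycle. It is a nonzero multiple of $w$, and the multiple does not depend on the group.

Put
$$N=\Big|\,c^{\,n-\alpha}\int_Mx_1\cdots x_{2\alpha}\,w^{n-\alpha}\Big|>0 .$$

If $\Gamma$ is of type $(q,s)$, the first Chern classes $t_1,\dots,t_s$ of a basis of characters generate a polynomial ring
$$(\mathbb Z/q)[t_1,\dots,t_s]\subset H^*(\Gamma,\mathbb Z/q).$$
For $s=1$ this is the periodicity of the cohomology of a cyclic group, which is free over $\mathbb Z/q$ in each degree. The general case follows from the Künneth formula. We identify the characters of $\Gamma$ with linear forms in the $t_i$.

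**Step 3.** *Let $\Gamma\subset G$ be of type $(q,s)$, with $q$ a power of the prime $p$. Let $\chi_1,\dots,\chi_l$ be characters of $\Gamma$ such that every stabilizer $\Gamma_y\ne\Gamma$ lies in the kernel of some $\chi_i$. If*
$$N(\chi_1\cdots\chi_l)^{n+1}\ne0\quad\text{in }(\mathbb Z/q)[t_1,\dots,t_s],$$
*then $M^\Gamma$ has a component of dimension at least $2\alpha$.*

In this step, cohomology has coefficients in $\mathbb Z/q$ unless otherwise indicated. By Lemma 2.2, the product $x_1\cdots x_{2\alpha}$ is the pull back of a class $\xi\in H^{2\alpha}(M/\Gamma)$. We also write $\xi$ for its image in $H^{2\alpha}_\Gamma(M)$.

Assume that the conclusion fails. Then $H^{2\alpha}(M^\Gamma,\mathbb F_p)=0$. Since $\mathbb Z/q$ is an iterated extension of copies of $\mathbb F_p$, also $H^{2\alpha}(M^\Gamma)=0$. Hence $\xi$ vanishes on the closed subset $M^\Gamma\subset M/\Gamma$, and so on an open neighborhood of it. Let $U_0\subset M$ be the inverse image of this neighborhood. Then $\xi=0$ in $H^*_\Gamma(U_0)$.

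For $1\le i\le l$ let
$$U_i=\{y\in M\mid \Gamma_y\subset\ker\chi_i\}.$$
This is an invariant open set. The stabilizers act trivially on the fibers of the equivariant line bundle $U_i\times\mathbb C$ defined by $\chi_i$. So this bundle descends to $U_i/\Gamma$. The quotient has covering dimension at most $2n$. Therefore $\chi_i^{n+1}=0$ in $H^*_\Gamma(U_i)$.

The open sets $U_0,\dots,U_l$ cover $M$. Taking the product of relative classes, we obtain
$$\varepsilon\,\xi=0\ \text{ in }H^*_\Gamma(M),\qquad\text{where }\varepsilon=(\chi_1\cdots\chi_l)^{n+1}.$$

The top row of the spectral sequence gives the integration map $\int:H^*_\Gamma(M)\to H^{*-2n}(\Gamma)$, which is $H^*(\Gamma)$-linear. Let $\tilde w$ be the reduction modulo $q$ of the extension of $cw$ found in Step 2. The class $\xi\tilde w^{n-\alpha}$ has degree $2n$, so its integral is computed on $M$ and equals $\pm N$. Thus
$$0=\int\varepsilon\,\xi\,\tilde w^{n-\alpha}=\pm N\varepsilon ,$$
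contrary to the hypothesis.

**Step 4.** *If $m$ is large enough, there is a subgroup $\Gamma\subset G$ of type $(q,s)$, with $q>2$, which satisfies the hypothesis of Step 3.*

Let $C$ be an integer as in Theorem 1.3.1. By that theorem and (0.5), we may replace $G$ by $dG$ for some $d\le C$, and assume that the action has at most $C$ stabilizers.

Write $m=p^e$. For $0\le j\le e$, let $G[p^j]$ be the subgroup of elements killed by $p^j$. For each stabilizer $H$, put
$$j(H)=\max\{j\le e\mid G[p^j]\subset H\}.$$

Fix $1\le j\le e$ and let $\Gamma=G[p^j]$. The proper stabilizers of $\Gamma$ are the groups $H\cap\Gamma$ with $j(H)<j$. For such an $H$, the subgroup $G[p^{j(H)+1}]$ of $\Gamma$ is not contained in $H$. So there is a character $\chi_H$ of $\Gamma$ which is trivial on $H\cap\Gamma$ and nontrivial on $G[p^{j(H)+1}]$.

This character is not divisible by $p^{j(H)+1}$. It therefore lifts to an integral linear form whose content has $p$-adic valuation at most $j(H)$. By Gauss' lemma, the product $N\prod\chi_H^{n+1}$ is nonzero modulo $p^j$ provided that
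$$j>v_p(N)+(n+1)\sum_{j(H)<j}j(H).\tag{$*$}$$
It remains to find $j\le e$ which satisfies $(*)$ and $p^j>2$. There are two cases.

**Case 1.** $p\nmid 2N$. Take $j=1$. The right hand side of $(*)$ is $0$, and $p>2$.

**Case 2.** $p\mid 2N$. Define an increasing sequence by
$$j_0=N+1,\qquad j_{i+1}=j_0+(n+1)Cj_i .$$
Since $p\le 2N$, we have $e\ge j_{C+1}$ as soon as $m\ge(2N)^{j_{C+1}}$. There are at most $C$ numbers $j(H)$. So one of the $C+1$ intervals $[j_i,j_{i+1})$, $0\le i\le C$, contains none of them. Take $j=j_{i+1}\ge2$. Every $j(H)<j$ is then smaller than $j_i$. Hence the right hand side of $(*)$ is at most
$$v_p(N)+(n+1)Cj_i<j .$$

This proves Step 4. By Step 3, $M^\Gamma$ has a component of dimension at least $2\alpha$. Lemma 1.3.3 gives $2s\le2n-2\alpha$. $\square$

## 4. The discrete degree of symmetry

**Theorem 4.1.** *We have*
$$\operatorname{disc\text{-}sym}(M)\le n-\alpha+\operatorname{rank}\Lambda_0\le n+\alpha-2k .$$

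*Proof.* Put $r_0=\operatorname{rank}\Lambda_0$. Suppose that $(\mathbb Z/m)^r$ acts effectively on $M$ for arbitrarily large $m$. We may assume that $r>r_0$. The largest prime power dividing $m$ tends to infinity with $m$. So there are effective actions of groups $G$ of type $(m,r)$ with $m$ arbitrarily large.

By Minkowski's lemma, the finite subgroups of the automorphism group of the finitely generated abelian group $H^*(M,\mathbb Z)$ have bounded order. By (0.5), after dividing $m$ by a bounded integer, we may assume that $G$ acts trivially on $H^*(M,\mathbb Z)$. In the same way, by Proposition 2.3, we may assume that $\rho(G)\subset\Lambda_0\otimes\mathbb Q/\mathbb Z$.

Now $\rho$ is a homomorphism $(\mathbb Z/m)^r\to(\mathbb Z/m)^{r_0}$. The Smith normal form shows that its kernel contains a group of type $(m,r-r_0)$. Theorem 3.1 gives $r-r_0\le n-\alpha$. This is the first inequality. The second is Proposition 2.1. $\square$

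**Example.** Given $0\le k\le\alpha\le n$, let
$$X=C_1\times\dots\times C_k\times T\times\mathbb P^{n-\alpha},$$
where the $C_i$ are curves of genus at least $2$ and $T$ is a complex torus of dimension $\alpha-k$. Then $Y=C_1\times\dots\times C_k\times T$ has dimension $\alpha$ and Kodaira dimension $k$. The compact torus $T\times(S^1)^{n-\alpha}$ acts effectively on $X$, and its real dimension is $n+\alpha-2k$. This completes the proof of Theorem 1.

**Corollary 4.2.** *We have $\operatorname{disc\text{-}sym}(M)\le2n$, with equality if and only if $X$ is a complex torus. In that case $M$ is homeomorphic to a torus.*

*Proof.* The inequality follows from Theorem 4.1. If equality holds, then $\alpha=n$, $k=0$ and $\operatorname{rank}\Lambda_0=2n$. By Proposition 2.1, $a:X\to A$ is bimeromorphic and $\Sigma$ is finite. We must show that $a$ contracts nothing.

The ring $R$ is regular of dimension $2n$. By Lemma 1.1.2, the modules $H_j(\tilde M,\mathbb C)$ have finite length. Hence
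$$\operatorname{Ext}^i_R(H_j(\tilde M,\mathbb C),R)=0\quad\text{for } i<2n .$$
The universal coefficient spectral sequence gives $H^i(M,R)=0$ for $i<2n$. By Poincaré duality,
$$H_j(\tilde M,\mathbb C)\cong H^{2n-j}(M,R)=0\quad\text{for } j>0 .$$
Since $A$ is a $K(\Lambda,1)$, it follows that $a^*:H^*(A,\mathbb C)\to H^*(X,\mathbb C)$ is an isomorphism.

In particular a Kähler class of $X$ is pulled back from $A$. So $a$ has no fiber of positive dimension. A finite bimeromorphic map onto a manifold is an isomorphism, and therefore $X\cong A$.

Conversely, let $X$ be a complex torus. Then $M$ is homeomorphic to $(S^1)^{2n}$, by the topological rigidity of tori ([HW] for $n\ge3$, [FQ] for $n=2$, and the classification of surfaces for $n=1$). Hence $\operatorname{disc\text{-}sym}(M)\ge 2n$. $\square$

**Corollary 4.3.** *If $X$ has maximal Albanese dimension, then $\operatorname{disc\text{-}sym}(M)\le2(n-\kappa(X))$. If $X$ is also of general type, the finite groups acting effectively on $M$ have bounded order.*

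*Proof.* Here $X\to Y$ is bimeromorphic, so $\alpha=n$ and $k=\kappa(X)$. Theorem 4.1 gives the first assertion.

If $\kappa(X)=n$, then $\operatorname{disc\text{-}sym}(M)=0$. So the homeomorphisms of $M$ of finite order have bounded order. Together with Theorem 1.3.1(b), this bounds the order of finite abelian groups acting effectively on $M$, say by an integer $c$.

Let $G$ be any finite group acting effectively, and let $P$ be a Sylow subgroup. A maximal normal abelian subgroup of $P$ is its own centralizer in $P$, so $|P|\le c\cdot c!$. Only primes $p\le c$ divide $|G|$. Thus $|G|$ is bounded. $\square$

**Example** (cf. [CH], [DJL]). Let $C\to E'$ be a ramified double cover of an elliptic curve, and let $E$ be another elliptic curve. Put
$$X=(C\times E)/(\mathbb Z/2),$$
where $\mathbb Z/2$ acts on $C$ by the covering involution and on $E$ by a translation of order two. The rational cohomology ring of $X$ is that of a real $4$-torus. The surface $X$ has maximal Albanese dimension and $\kappa(X)=1$, and $E$ acts on it effectively by translations. By Corollary 4.3, $\operatorname{disc\text{-}sym}(X)=2$. Thus Theorem 1 detects restrictions on symmetry which are invisible in rational cohomology.

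## References

[Ar] D. Arapura, *Higgs line bundles, Green–Lazarsfeld sets, and maps of Kähler manifolds to curves*, Bull. Amer. Math. Soc. 26 (1992).

[Bl] A. Blanchard, *Sur les variétés analytiques complexes*, Ann. Sci. École Norm. Sup. 73 (1956).

[Bo] A. Borel et al., *Seminar on transformation groups*, Ann. of Math. Studies 46, Princeton, 1960.

[CH] J. A. Chen, C. D. Hacon, *Pluricanonical maps of varieties of maximal Albanese dimension*, Math. Ann. 320 (2001); arXiv:math/0005187.

[CJ] J. A. Chen, Z. Jiang, *Positivity in varieties of maximal Albanese dimension*, J. Reine Angew. Math. 736 (2018).

[CMPS] B. Csikós, I. Mundet i Riera, L. Pyber, E. Szabó, *On the number of stabilizer subgroups in a finite group acting on a manifold*, arXiv:2111.14450.

[Da] J. Daura Serrano, *Large and iterated finite group actions on manifolds admitting non-zero degree maps to nilmanifolds*, arXiv:2506.11174.

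[DJL] O. Debarre, Z. Jiang, M. Lahoz, *Rational cohomology tori* (with an appendix by W. Sawin), Geom. Topol. 21 (2017).

[FQ] M. Freedman, F. Quinn, *Topology of 4-manifolds*, Princeton, 1990.

[GL] M. Green, R. Lazarsfeld, *Higher obstructions to deforming cohomology groups of line bundles*, J. Amer. Math. Soc. 4 (1991).

[Ha] R. Hartley, *Knots with free period*, Canad. J. Math. 33 (1981).

[HLLS] F. Han, P. Li, K. Liu, Y. Shen, *Compact Lie group actions on Calabi–Yau and canonically polarized manifolds*, arXiv:2612.03214.

[HW] W.-C. Hsiang, C. T. C. Wall, *On homotopy tori II*, Bull. London Math. Soc. 1 (1969).

[M1] I. Mundet i Riera, *Discrete degree of symmetry of manifolds*, Transform. Groups (2024); arXiv:2112.05599.

[M2] I. Mundet i Riera, *Actions of large finite groups on manifolds*, arXiv:2303.07784.

[M3] I. Mundet i Riera, *Finite subgroups of Ham and Symp*, Math. Ann. 370 (2018).

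[MS] L. N. Mann, J. C. Su, *Actions of elementary p-groups on manifolds*, Trans. Amer. Math. Soc. 106 (1963).

[O] K. Ono, *Equivariant projective imbedding theorem for symplectic manifolds*, J. Fac. Sci. Univ. Tokyo 35 (1988).

[PP] G. Pareschi, M. Popa, *Regularity on abelian varieties I*, J. Amer. Math. Soc. 16 (2003).

[PPS] G. Pareschi, M. Popa, C. Schnell, *Hodge modules on complex tori and generic vanishing for compact Kähler manifolds*, Geom. Topol. 21 (2017).

[S] C. Simpson, *Subspaces of moduli spaces of rank one local systems*, Ann. Sci. École Norm. Sup. 26 (1993).

[tD] T. tom Dieck, *Transformation groups*, de Gruyter, 1987.

[U] K. Ueno, *Classification theory of algebraic varieties and compact complex spaces*, Lecture Notes in Math. 439, Springer, 1975.

[W] B. Wang, *Torsion points on the cohomology jump loci of compact Kähler manifolds*, Math. Res. Lett. 23 (2016).
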